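\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\setlist[enumerate]{label=(\roman*),nosep}
\newcommand{\aNE}{a^{NE}}
\newcommand{\aCO}{a^{CO}}

\title{The AI Layoff Trap in General Equilibrium:\\ An Exact Threshold and a Corrective Tax}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a firm replaces workers with AI, part of the spending it removes would have gone to its rivals. \citet{ht2026} show that this externality causes over-automation in partial equilibrium, and they exhibit one numerical general-equilibrium economy in which it does the same. We solve their general-equilibrium game throughout its demand-constrained regime, for any number of firms and any smooth, strictly convex installation cost. One inequality decides the outcome: whether the worker displaced from a task would have spent more on the sector than the AI service costs. If so, there is exactly one pure equilibrium. Corners aside, it over-automates, harms the owners of every firm, and is Pareto dominated by restraint with balanced transfers. A constant tax per automated task, rebated equally to firms, then makes the coordinated optimum the unique pure equilibrium. If the inequality fails, no pure equilibrium over-automates. We also treat unequal firms and installation purchased within the sector. All proofs are analytic.\\[10pt]
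{\bf Keywords:} artificial intelligence, automation, demand externality, general equilibrium, Pigouvian tax.
\end{abstract}

\section{Introduction}\label{sec:intro}

\citet{ricardo1821} came to believe that machinery can hurt the workers it replaces. \citet{ht2026}, henceforth HT, argue that it can also hurt the firms that install it. A laid-off worker buys less from every firm, and the employer bears only its own share of that loss. Their main results (Propositions 1, 2 and 5) show that firms automate more than they would jointly choose, that the excess grows with competition and harms both workers and owners, and that a Pigouvian tax removes it.

Those results hold in partial equilibrium, where payments for AI leave the model and no household optimizes. In a closed economy every cost is someone's income, so the lost demand might simply reappear. HT address this objection in their Appendix~B with a two-date economy in which workers cannot borrow, the interest rate is at a floor, and some prices are fixed by contract. They sign a firm's marginal incentive at the coordinated optimum. They then establish a unique equilibrium and a Pareto loss for one parameter vector, with seven firms and quadratic costs, by checking about a thousand polynomial coefficients on a computer. They note that they do not establish the optimality of the tax in that economy.

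Is the example typical, and does the tax still work? We answer both questions in the same economy, for every parameter vector that keeps it in HT's demand-constrained regime. Let $w$ be the wage, $c$ the cost of the AI service that replaces a worker, and $\theta_W$ the share of workers' spending that goes to the sector.

If $\theta_Ww>c$, the automation game has exactly one pure equilibrium. It is symmetric, it exceeds the coordinated rate unless both are at the same corner, and the gap grows with the number of firms. If $\theta_Ww=c$, the two rates coincide. If $\theta_Ww<c$, no firm exceeds the coordinated rate in any pure equilibrium. HT's local sign condition is therefore the exact global boundary of the trap.

The welfare and policy conclusions also carry over, with one qualification. Whenever firms over-automate, all their owners lose, employment falls, and restraint with balanced transfers makes every household better off. The qualification is that workers may need one of those transfers. We give a condition under which they do not, and an economy in which they do. A constant tax per automated task, with revenue shared equally among firms, implements the coordinated optimum as the unique pure equilibrium. Two extensions allow unequal firms and locate the threshold when installation is bought from the sector.

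The difficulty is that general equilibrium removes the dominant strategies of HT's baseline. Each firm moves both output and a relative price, and its owners care about both. In such games payoffs need not be quasiconcave and equilibria may fail to exist \citep{roberts1977}. We prove existence by replacing the installation cost with a tangent line. This gives an upper bound on the payoff that is built from two quadratics and an affine function, and the positions of their roots make the bound log-concave.

Our work builds directly on HT. The economy, its market-clearing formulas, the reduction of the coordinated problem to minimizing one price, and the compensation of outside owners are theirs. So is the idea of excluding asymmetric equilibria by comparing firms at fixed aggregates, which they carry out by computer. The externality belongs to the family studied by \citet{murphy1989} and, under nominal rigidities, by \citet{farhi2016}. Large firms that maximize their owners' utility appear in \citet{azar2021}, and charging agents for deviations from the average is the mechanism of \citet{falkinger1996}.

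Several other papers study automation and household spending in equilibrium. \citet{beraja2025} find excessive automation when displaced workers reallocate slowly and cannot borrow. \citet{fornaro2026} show that AI can cause a slump by lowering workers' share of income, and they study monetary policy and employment subsidies. \citet{bayraktar2026} computes the incidence of automation in a flexible-price economy with incomplete markets. \citet{banerjee2026} obtain multiple equilibria among atomistic firms in an open region and design a budget-balanced transfer between them. Our question is different: it concerns finitely many firms in a closed economy, each anticipating its effect on the whole allocation.

Section~\ref{sec:model} sets out the economy. Section~\ref{sec:eq} derives the threshold and the welfare loss, and Section~\ref{sec:policy} the tax. Section~\ref{sec:ext} contains the extensions, and Section~\ref{sec:disc} discusses implications and what remains open.

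\section{Model}\label{sec:model}

The economy is that of HT's Appendix~B, with a general installation cost. There are two dates and two goods. At date~0, $N\ge2$ firms produce varieties of a composite $M$, the numeraire. Existing contracts fix each variety's price at one and the wage at $w$. Each firm therefore fills orders of $Y/N$, where gross output $Y$ cannot exceed a capacity $\bar Y$. The other good, $X$, is in unit supply at each date and has flexible prices $p$ and $p_1$.

Firm $i$ automates a share $a_i\in[0,1]$ of its tasks. Each unit of its output then takes $1-a_i$ units of labor and $ca_i$ units of $M$ as AI services, where $0<c<w<1$. Installation takes $k(a_i)/N$ units of $X$. The function $k$ is twice continuously differentiable, with $k(0)=0$, $k'(0)\ge0$ and $k'$ strictly increasing; HT use $k(x)=\kappa x^2/2$. Write $a=\frac1N\sum_ia_i$ and $K=\frac1N\sum_ik(a_i)$.

There are unit masses of workers, operating owners and outside owners. Operating owners form $N$ equal groups, each owning one firm. Workers own a share $e\in(0,1)$ of date-0 $X$, and outside owners own all other $X$. The three classes have date-1 endowments $\omega_W,\omega_F,\omega_X>0$ of $M$ per head, with sum $\Omega$. Utility is $\log C_0+\beta\log C_1$ with $\beta>0$, where $C_t$ is a Cobb--Douglas index of the two goods. The share spent on $M$ is $\theta_W\in(0,1)$ for workers and $\theta_O\in(0,1)$ for all owners. Employment $H=(1-a)Y$ is determined by demand and costs workers $\chi H$ in utility, with $\chi>0$.

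A bond pays date-1 $M$ at gross return $R$. Owners borrow and save freely, but workers cannot borrow. Policy sets $R\ge1$ with $(R-1)(\bar Y-Y)=0$.

We study the regime in which $R=1$ and workers spend their current income $I_W=wH+ep$. Owners' Euler equations and date-1 market clearing then fix their total date-0 spending $B$:
\begin{equation}\label{eq:B}
\theta_O\beta B=(1-\theta_W)\omega_W+\omega_F+\omega_X,\qquad
p_1=(1-\theta_W)\omega_W+(1-\theta_O)\beta B .
\end{equation}
Date-0 markets clear when
\begin{equation}\label{eq:clear}
(1-ca)Y=\theta_WI_W+\theta_OB,\qquad (1-K)p=(1-\theta_W)I_W+(1-\theta_O)B .
\end{equation}
Define
\begin{gather*}
s=w-c,\qquad \delta=\theta_Ww-c,\qquad \epsilon=\theta_We,\qquad \gamma=\frac{1-\theta_O}{1+\beta}\in(0,1),\\
z(a)=1-w+sa,\qquad d(a)=1-\theta_Ww+\delta a,\qquad r(a)=\frac{z(a)}{d(a)},\qquad E(p)=\epsilon p+\theta_OB .
\end{gather*}
Here $s$ is the cost saved on an automated task and $\delta$ is the spending on $M$ that is lost. The operating margin is $z$, and $1/d$ is the spending multiplier. Since $d-z=(1-\theta_W)w(1-a)$, we have $0<r\le1$. The first equation in \eqref{eq:clear} and the sum of the two give
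\begin{equation}\label{eq:agg}
d(a)Y=E(p),\qquad \Pi\coloneqq z(a)Y-pK=B-(1-e)p,
\end{equation}
where $\Pi$ is total profit. Hence
\begin{equation}\label{eq:p}
p=\frac{B(1-\theta_Or(a))}{\Gamma},\qquad \Gamma\coloneqq1-e-K+\epsilon r(a).
\end{equation}

The following assumption, maintained throughout, says that the economy stays in this regime. HT verify it in their example.

\begin{assumption}[Demand-constrained regime]\label{as}
At every automation profile, $\Gamma>0$ and the solution of \eqref{eq:clear} satisfies $\beta I_W<\omega_W$, $Y<\bar Y$ and $\chi I_W<w$.
\end{assumption}

The last three inequalities say that workers would like to borrow, capacity is slack, and workers want more work.

Firms choose their rates simultaneously to maximize their owners' utility. Up to a constant, that utility is $(1+\beta)\log V_i$, where
\begin{equation}\label{eq:V}
V_i=W_i\,p^{-\gamma},\qquad W_i=\omega_F+z(a_i)Y-pk(a_i),
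\end{equation}
and $W_i$ is lifetime wealth per owner. We call a firm \emph{solvent} if $W_i>0$. HT assume solvency at every profile. We need this only for statements about mixed strategies, where payoffs are expectations of $\log V_i$. Otherwise we use $V_i$ as the payoff at all profiles. Because $a_i=0$ ensures solvency, every firm is solvent in a pure equilibrium.

\begin{lemma}[The allocation]\label{lem:alloc}
\leavevmode
\begin{enumerate}
\item At any profile with solvent firms, \eqref{eq:B}--\eqref{eq:p} describe the only market equilibrium.
\item Assumption~\ref{as} holds for every $N$ if $k(1)<1$ and
\[
w\Omega+\frac{ep_1}{1-k(1)}<\omega_W,\qquad \Omega\le\beta(1-c)\bar Y,\qquad \chi\omega_W\le\beta w .
\]
\end{enumerate}
\end{lemma}

The benchmark is the \emph{coordinated optimum}, which maximizes the mean utility of operating owners and puts no weight on workers. As HT observe, it is a common rate $\aCO$ that minimizes $p$, and it also maximizes $\Pi$ (Lemma~\ref{lem:co} in the appendix). We write $p(a)$ and $Y(a)$ for the values at a common rate $a$.

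\section{Equilibrium and Over-Automation}\label{sec:eq}

We first solve the game when $\delta>0$, then show that this condition is necessary for over-automation, and finally turn to welfare. Proofs are in Appendix~\ref{app}.

\subsection{Equilibrium and the Over-Automation Wedge}

In HT's baseline, a firm sets its marginal installation cost equal to $s-\ell/N$, where $\ell$ is the demand lost per task. The coordinated condition has $s-\ell$ instead. Both conditions survive in general equilibrium once $\ell$ and $N$ are made endogenous. At a common rate $a$, let
\begin{equation}\label{eq:nu}
\ell(a)=\delta r(a),\qquad \nu(a)=1+\frac{N-1}{T(a)},\qquad
T(a)=\frac{\gamma(B+\omega_F)+(1-\gamma)(1-e)p(a)}{B(1-\theta_Or(a))}.
\end{equation}
The loss $\ell$ is the spending withdrawn, times the multiplier, times the margin on the lost sales. The effective number of firms $\nu$ always exceeds one.

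\begin{proposition}[Equilibrium and over-automation]\label{prop:main}
Suppose $\theta_Ww>c$.
\begin{enumerate}
\item The coordinated optimum is unique and independent of $N$. If interior, it solves
\[
\frac{p(a)}{Y(a)}\,k'(a)=s-\ell(a).
\]
\item There is exactly one pure Nash equilibrium, and it is symmetric. If its rate $\aNE$ is interior, it solves
\[
\frac{p(a)}{Y(a)}\,k'(a)=s-\frac{\ell(a)}{\nu(a)}.
\]
\item $\aNE>\aCO$, unless both equal $0$ or both equal $1$.
\item The wedge $\aNE-\aCO$ is nondecreasing in $N$, and strictly increasing while $\aNE$ is interior.
\end{enumerate}
\end{proposition}

The two conditions differ only in that a firm counts the fraction $1/\nu$ of the demand loss. Most of the proof goes into showing that the second condition describes a global best response and that no other equilibrium exists.

HT's example has $N=7$, $w=0.8$, $c=0.1$, $k(x)=x^2/4$, $\theta_W=0.95$, $\theta_O=0.2$, $e=0.01$, $\beta=1$, $\chi=0.1$, $\bar Y=2$ and $(\omega_W,\omega_F,\omega_X)=(1,0.1,0.05)$. It satisfies Lemma~\ref{lem:alloc}(ii). Their rates $\aCO\approx0.155$ and $\aNE\approx0.503$ solve the two equations, with $\nu(\aNE)\approx6.09$.

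One feature of the baseline does not survive. There the demand loss can exceed the cost saving, so that costless installation produces a Prisoner's Dilemma. Here $\ell\le\delta<s$. Thus $\aCO>0$ whenever $k'(0)=0$, and both rates equal one when $k'(1)$ is small enough. In this economy the trap requires costly installation.

\subsection{The Threshold Is Exact}

When $\delta<0$, automation adds to spending on the sector. The coordinated problem may then have several local optima, so a local sign does not rule out firms being stuck at a high rate. The next result does rule it out.

\begin{proposition}[No trap at or below the threshold]\label{prop:conv}
\leavevmode
\begin{enumerate}
\item If $\theta_Ww=c$, the coordinated optimum is unique and is the only pure equilibrium.
\item If $\theta_Ww<c$, let $\aCO$ be any coordinated optimum. In every pure equilibrium, $a_i\le\aCO$ for all $i$, strictly if $\aCO$ is interior. If firms are solvent at all profiles, a mixed equilibrium exists, and every mixed equilibrium satisfies the same bounds with probability one.
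\end{enumerate}
\end{proposition}

The proof shows that a firm with the highest rate, if that rate exceeds $\aCO$, gains by dropping to $\aCO$ whatever its rivals do. Together the two propositions give the following criterion.

\begin{corollary}[Sign of the wedge]
If $\aCO$ is interior, then for every firm in every pure equilibrium, $a_i-\aCO$ has the sign of $\theta_Ww-c$.
\end{corollary}

\subsection{Welfare Losses from Over-Automation}

Lower profits in this economy are matched by higher income for outside owners, as \eqref{eq:agg} shows. Whether over-automation wastes anything must therefore be judged with every household counted.

\begin{proposition}[Welfare loss]\label{prop:welfare}
Suppose $\theta_Ww>c$ and $\aNE>\aCO$.
\begin{enumerate}
\item Operating-owner utility, profit and employment are strictly decreasing in the common rate on $[\aCO,\aNE]$.
\item \textup{(Pareto dominance.)} Any common rate slightly below $\aNE$, combined with suitable balanced date-0 transfers, makes every household strictly better off. Date-0 transfers alone cannot do so within the regime.
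\item If $k(1)\le1-e$ and $\chi\omega_W\le\beta(w-\delta)$, output and worker utility are also strictly decreasing on $[\aCO,\aNE]$. Moving all the way to $\aCO$, with a transfer only from operating to outside owners, then makes every household strictly better off.
\item There are economies satisfying the other hypotheses in which the second condition in \textup{(iii)} fails and, without transfers, workers strictly prefer $\aNE$ to $\aCO$.
\end{enumerate}
\end{proposition}

Owners as a whole have fixed wealth in units of $M$, so they can all gain exactly when $X$ becomes cheaper. Restraint lowers $p$ and also raises employment. Workers own some $X$, however, and those in part~(iv) sell it while being almost indifferent to more work. The second condition in part~(iii) ensures that the surplus from a job, $w-\chi I_W$, exceeds $\delta$. HT's example meets both conditions.

\section{Policy Instruments}\label{sec:policy}

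Since transfers alone cannot produce a Pareto improvement, we turn to an instrument that acts on the automation decision. Charge $\tau$ per automated task, so that firm $i$ pays $\tau a_iY/N$, and return the revenue to the firms in equal shares. Wealth becomes
\begin{equation}\label{eq:Wtax}
W_i=\omega_F+\bigl[z(a_i)-\tau(a_i-a)\bigr]Y-pk(a_i).
\end{equation}
The budget balances at every profile. The payments stay among households with identical homothetic preferences, so \eqref{eq:agg} and \eqref{eq:p} are unchanged.

\begin{proposition}[Pigouvian automation tax]\label{prop:tax}
Suppose $\theta_Ww>c$, and let $\tau^*=\ell(\aCO)$.
\begin{enumerate}
\item For every $\tau\in[0,\tau^*]$ there is exactly one pure equilibrium, and it is symmetric. Its rate $a(\tau)$ is nonincreasing in $\tau$, and strictly decreasing while interior.
\item $a(\tau^*)=\aCO$. No firm makes a net payment in equilibrium, so every operating owner obtains the coordinated utility.
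\end{enumerate}
\end{proposition}

The rate $\tau^*$ does not depend on the number of firms. Each firm recovers $1/N$ of its own payment, so the net marginal charge is $\ell(\aCO)(1-1/N)$, which has the form of HT's baseline tax. In their example $\tau^*\approx0.595$. A rate set too low still helps: by Proposition~\ref{prop:welfare}(i), raising $\tau$ toward $\tau^*$ never lowers operating-owner utility or employment.

The tax works globally for a simple reason. When rivals choose $\aCO$, the rebate offsets their exposure to a firm's choice through the multiplier. That firm's payoff then depends on its rate only through $p$, which is what coordination minimizes.

\section{Extensions}\label{sec:ext}

\subsection{Unequal Firms}\label{sec:het}

Let firm $i$ have a share $\sigma_i>0$ of sales and of operating owners, unit costs $0<c_i<w_i<1$, and installation cost $\sigma_ik_i(a_i)$, with $k_i$ as in Section~\ref{sec:model}. Differences in $w_i$ reflect different labor requirements. Define $s_i$, $\delta_i$, $z_i$ and $d_i$ from $(w_i,c_i)$. Let $z$, $d$ and $K$ be the $\sigma$-weighted means of $z_i(a_i)$, $d_i(a_i)$ and $k_i(a_i)$, and let $r=z/d$. Equations \eqref{eq:agg}--\eqref{eq:V} still hold, with $z_i$ and $k_i$ in $W_i$, and we maintain the regime.

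\begin{proposition}[Unequal firms]\label{prop:het}
Suppose $\sum_i\sigma_ik_i(1)\le1-e$.
\begin{enumerate}
\item In any pure equilibrium with $0<a_i<1$, the derivative $\partial V_j/\partial a_i$ has the sign of $-\delta_i$ for every $j\ne i$.
\item If every $\delta_i>0$, a pure equilibrium exists. In any pure equilibrium with at least two interior rates, a small equal reduction of those rates makes every operating owner strictly better off, without transfers.
\item If every $\delta_i\ge\theta_Os_i$ and firms are solvent at all profiles, no firm randomizes in any equilibrium.
\end{enumerate}
\end{proposition}

The threshold thus applies firm by firm, regardless of size. Part~(iii) also covers identical firms, where it extends the uniqueness in Proposition~\ref{prop:main} to mixed strategies. HT's example satisfies its conditions.

\subsection{Installation Purchased from the Sector}

HT report that buying installation from the sector reverses the ordering of the two rates in a numerical variant. To locate the reversal, return to identical firms. Let installation use a Cobb--Douglas bundle with share $\phi\in(0,1]$ on $M$ and price $p^{1-\phi}$, and maintain the regime.

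\begin{proposition}[Installation within the sector]\label{prop:phi}
At any interior symmetric equilibrium, the derivative of operating-owner utility with respect to the common rate has the sign of $c+\phi(w-c)-\theta_Ww$. If this is negative, the equilibrium rate exceeds every common rate that maximizes that utility.
\end{proposition}

The trap therefore persists at such equilibria when $\phi<\delta/s$. Since $\delta<s$, the local sign is reversed at $\phi=1$ for all parameters.

\section{Discussion}\label{sec:disc}

Closing the economy changes the size of the demand externality but leaves a simple test for its direction. Firms over-automate when a displaced worker's spending on the sector exceeds the spending on the AI service that takes the worker's place.

\paragraph{Empirical implications.}
The test compares two ratios, $c/w$ and $\theta_W$. Owners' spending habits and the number of firms affect the size of the wedge but not its sign. As AI services become cheaper, a sector can therefore pass from too little automation to too much.

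\paragraph{Policy implications.}
The corrective tax needs no public funds and leaves no net burden on firms in equilibrium. Its target is the owners' own optimum. A planner who also weights workers or outside owners may prefer a different rate, and we do not solve that problem.

\paragraph{Scope, limitations, and future directions.}
The results rest on HT's frictions and on Assumption~\ref{as}. They do not cover economies that leave the regime at some profiles, or prices that adjust over time. Three narrower questions remain open. When $\theta_Ww>c$, we exclude mixed equilibria only under the conditions of Proposition~\ref{prop:het}(iii). When $\theta_Ww<c$, we bound all equilibria but do not prove that a pure one exists. In the extensions we do not prove uniqueness, nor existence in Proposition~\ref{prop:phi}.

\appendix
\section{Proofs}\label{app}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:alloc}}]
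Fix a profile. We have $K<1$ in both parts, in part~(i) because $\Gamma>0$. If workers spend $u$ and owners spend $B$, market clearing gives workers the income
\[
\mathcal I(u)=\frac{w(1-a)}{1-ca}\,(\theta_Wu+\theta_OB)+\frac{e}{1-K}\bigl[(1-\theta_W)u+(1-\theta_O)B\bigr].
\]
This affine map has a positive intercept and slope $1-d\Gamma/[(1-ca)(1-K)]$, and $I_W$ is its fixed point. So $\Gamma>0$ and $\beta I_W<\omega_W$ hold together if and only if $\beta\mathcal I(\omega_W/\beta)<\omega_W$. By \eqref{eq:B}, this reads
\begin{equation}\label{eq:bind}
\frac{w(1-a)}{1-ca}\,\Omega+\frac{ep_1}{1-K}<\omega_W .
\end{equation}

\emph{Part (ii).} The first displayed condition implies \eqref{eq:bind}. Then $(1-c)Y<\theta_W\omega_W/\beta+\theta_OB=\Omega/\beta$, so the second gives $Y<\bar Y$. The third gives $\chi I_W<w$.

\emph{Part (i).} The allocation is an equilibrium by construction and Assumption~\ref{as}. In any equilibrium where workers hold no bonds, $Y$ is $1/R$ times the value in \eqref{eq:agg}. Hence $Y<\bar Y$ and $R=1$.

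Suppose instead that workers hold bonds paying $b>0$. Date-1 spending is then $\omega_W+b$ for workers and, by clearing of $M$, $\beta B-\theta_Wb/\theta_O$ for owners. All Euler equations hold, so date-0 spending is these amounts divided by $\beta R$. Hence $\beta R$ times worker income equals the left side of \eqref{eq:bind} plus $e(1-\theta_W/\theta_O)b/(1-K)$. Since $\Gamma>0$ implies $1-K>e(1-\theta_W)$, this sum is below $\omega_W+b$. Workers then earn less than they spend, contradicting $b>0$.
\end{proof}

\subsection*{Preliminaries}

The quantity $sd(a)-\delta z(a)$ equals the constant $h=(1-c)(1-\theta_W)w>0$. Therefore
\begin{equation}\label{eq:r}
r(b)-r(a)=\frac{h(b-a)}{d(a)d(b)},\qquad r'=\frac{h}{d^2}=\frac{s-\ell}{d}.
\end{equation}
Thus $r$ is strictly increasing, concave if $\delta\ge0$, and convex if $\delta\le0$. For any profile and any trial price $\pi>0$, equation \eqref{eq:p} gives
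\begin{equation}\label{eq:F}
F(a,K,\pi)\coloneqq r(a)E(\pi)+(1-e-K)\pi-B=\Gamma(\pi-p).
\end{equation}
At a common rate, put $S(a)=(s-\ell(a))Y(a)-p(a)k'(a)$. Differentiating $F=0$ gives $\Gamma p'=-S$.

\begin{lemma}[Coordination]\label{lem:co}
The coordinated optima are the common rates that minimize $p(a)$. Every asymmetric profile has a strictly higher price than this minimum. If $\delta\ge0$, the minimizer $\aCO$ is unique, with $S>0$ on $[0,\aCO)$ and $S<0$ on $(\aCO,1]$.
\end{lemma}

\begin{proof}
At a fixed mean, $p$ is strictly increasing in $K$, and $K>k(a)$ at asymmetric profiles. By Jensen's inequality and \eqref{eq:agg}, the mean of $\log V_i$ is at most $\log(\omega_F+B-(1-e)p)-\gamma\log p$, with equality at symmetric profiles. This bound is strictly decreasing in $p$. Firms are solvent at a minimizer, since profit there is at least $z(0)Y(0)>0$. This proves the first two claims.

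If $\delta\ge0$, the map $b\mapsto F(b,k(b),p(a))$ is strictly concave and vanishes at $b=a$ with slope $S(a)$. By \eqref{eq:F}, $S(a)\le0$ implies $p(b)>p(a)$ for all $b>a$, and $S(a)\ge0$ implies $p(b)>p(a)$ for all $b<a$. So $S$ is positive to the left of any minimizer and negative to its right, which also gives uniqueness.
\end{proof}

We next write a firm's wealth as total wealth less that of its rivals. Let $m_i$ be the mean rate of firm $i$'s rivals, and allow a tax $\tau$. Summing \eqref{eq:Wtax} over firms and using \eqref{eq:agg} gives
\begin{equation}\label{eq:resid}
W_i=L-C_ip-t_iE(p)=L-(C_i+\epsilon t_i)p-\theta_OBt_i,
\end{equation}
where
\[
L=NB+\omega_F,\qquad C_i=N(1-e)-\sum_{j\ne i}k(a_j),\qquad t_i=(N-1)\,\frac{z(m_i)+\tau(a-m_i)}{d(a)} .
\]
Let $n(m)=\delta z(m)-\tau d(m)$ and $S_i=(s-\ell(a))Y-pk'(a_i)$. Then
\begin{equation}\label{eq:partials}
\frac{\partial p}{\partial a_i}=-\frac{S_i}{N\Gamma},\qquad
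\frac{\partial t_i}{\partial a_i}=-\frac{N-1}{N}\,\frac{n(m_i)}{d(a)^2}.
\end{equation}
With $A_i=C_i+\epsilon t_i+\gamma W_i/p$, it follows that
\begin{equation}\label{eq:G}
G_i\coloneqq Np^\gamma\frac{\partial V_i}{\partial a_i}=\frac{A_iS_i}{\Gamma}+(N-1)\frac{Y}{d(a)}\,n(m_i).
\end{equation}
At a symmetric profile, $C_i+\epsilon t_i=1-e+(N-1)\Gamma$ and $A_i=(N-1+T)\Gamma$. Hence
\begin{equation}\label{eq:f}
G_i=(N-1+T)\,Yf_\tau(a),\qquad f_\tau\coloneqq s-\tau-\frac{\ell-\tau}{\nu}-\frac{pk'}{Y}.
\end{equation}

Suppose now that $0\le\tau\le\delta$. For all $m,a\in[0,1]$,
\begin{equation}\label{eq:tm}
z(m)+\tau(a-m)\ge m\,d(a),
\end{equation}
because the difference is affine in $m$ and equals $1-w+\tau a$ at $m=0$ and $(\delta-\tau)(1-a)$ at $m=1$. Positivity of $\Gamma$ at full automation gives $k(1)<1-e+\epsilon$, and convexity gives $k(a_j)\le a_jk(1)$. Therefore, at every profile,
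\begin{equation}\label{eq:pos}
C_i+\epsilon t_i\ge N(1-e)-(N-1)m_i(1-e)>0 .
\end{equation}

The next lemma turns a first-order condition into global optimality. We state it generally enough to cover unequal firms.

\begin{lemma}[Tangent bound]\label{lem:tan}
Regard the following as functions of one firm's rate $x$:
\[
V=Wp^{-\gamma},\quad W=L-Cp-tE(p),\quad p=\frac{Bv}{\Delta},\quad v=d-\theta_Oz,\quad \Delta=d(1-e-K)+\epsilon z .
\]
Suppose $L$ and $C$ are constants, and $z$, $d$ and $td$ are affine on $\mathbb R$. Suppose $d$ is strictly increasing, $z<d$ for $x<1$, $K$ is convex and differentiable, and $d,\Delta>0$ on $[0,1]$.

Take $x_0\in[0,1]$ with $W(x_0)>0$ and $K'(x_0)>0$. Replace $K$ by its tangent at $x_0$, and mark the resulting functions with tildes. Then $\tilde\Delta$ is a concave quadratic with roots $x_-<0$ and $x_+>1$, and $d>0$ on $[x_-,x_+]$. If, in addition,
\begin{enumerate}[label=(\alph*)]
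\item $p'(x_0)\ge0$ or $v$ is nondecreasing, and
\item $C+\epsilon t>0$ on $[x_-,x_+]$,
\end{enumerate}
then every $x\in[0,1]$ with $x\ne x_0$ and $W(x)>0$ satisfies
\[
\log V(x)<\log V(x_0)+(x-x_0)\,V'(x_0)/V(x_0).
\]
\end{lemma}

\begin{proof}
The leading coefficient of $\tilde\Delta$ is $-d'K'(x_0)<0$, and $\tilde\Delta\ge\Delta>0$ on $[0,1]$. This locates its roots. The zero of $d$ is negative, and there $\tilde\Delta=\epsilon z<0$. So that zero lies to the left of $x_-$.

We claim that $v>0$ on $[x_-,x_+]$. For $x\le1$ we have $v\ge(1-\theta_O)d>0$, which settles the claim if $v$ is nondecreasing. If $p'(x_0)\ge0$, the convex function $Bv-p(x_0)\tilde\Delta$ vanishes at $x_0$ with nonnegative slope. It is strictly convex and hence positive to the right of $x_0$, so $v>0$ on $(x_0,x_+]$.

Let $Q=\tilde\Delta\tilde W$. Expanding gives
\[
Q=(L-\theta_OBt)\tilde\Delta-(C+\epsilon t)Bv
 =L\tilde\Delta-CBv-B\,td\,\bigl[\epsilon+\theta_O(1-e-\tilde K)\bigr].
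\]
The second form shows that $Q$ is a polynomial of degree at most two. The first form and (b) show that $Q(x_\pm)<0$, while $Q(x_0)>0$. Thus $Q$ is positive exactly between two roots $q_\pm$, with
\[
x_-<q_-<x_0<q_+<x_+ .
\]
On $(q_-,q_+)$ we have $\tilde V=Q\,\tilde\Delta^{\gamma-1}(Bv)^{-\gamma}$, so
\[
(\log\tilde V)''=-\sum_\pm\frac1{(x-q_\pm)^2}+(1-\gamma)\sum_\pm\frac1{(x-x_\pm)^2}+\gamma\Bigl(\frac{v'}{v}\Bigr)^2 .
\]
Each $q_\pm$ is closer to $x$ than the corresponding $x_\pm$. The affine function $v$ is either constant or has its zero outside $[x_-,x_+]$. Both $\sum_\pm(x-x_\pm)^{-2}$ and $(v'/v)^2$ are therefore smaller than $\sum_\pm(x-q_\pm)^{-2}$, and $\log\tilde V$ is strictly concave.

On $[0,1]$ we have $\tilde p\le p$, so (b) gives $\tilde W\ge W$. Hence $W(x)>0$ implies $x\in(q_-,q_+)$ and $V(x)\le\tilde V(x)$. Finally, $V$ and $\tilde V$ have the same value and slope at $x_0$.
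\end{proof}

\subsection*{Main results}

\begin{proof}[\textbf{Proof of Propositions~\ref{prop:main} and~\ref{prop:tax}}]
Proposition~\ref{prop:main}(i) follows from Lemma~\ref{lem:co}. Write $a^*=\aCO$ and fix $\tau\in[0,\tau^*]$. Note that $\tau^*\le\delta<s$.

\medskip
\emph{Step 1: every pure equilibrium is symmetric.}
Suppose not, and let firm~1 have the lowest rate and firm~2 the highest. Then $G_1\le0\le G_2$, $S_1>S_2$ and $m_1>m_2$. Both firms are solvent, since a zero rate ensures solvency under the tax too. So $A_1,A_2>0$ by \eqref{eq:pos}. We will show that
\begin{equation}\label{eq:order}
n(m_1)/A_1>n(m_2)/A_2 .
\end{equation}
By \eqref{eq:G} this gives $G_1/A_1>G_2/A_2$, a contradiction.

Freeze $a$, $K$ and $p$ at their equilibrium values. Let $\hat k$ be the affine function that agrees with $k$ at $a_1$ and $a_2$. Define affine functions of $m\in\mathbb R$ by
\begin{gather*}
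\hat t(m)=(N-1)\frac{z(m)+\tau(a-m)}{d(a)},\qquad
\hat C(m)=N(1-e)-NK+\hat k\bigl(Na-(N-1)m\bigr),\\
\hat A(m)=(1-\gamma)\bigl[\hat C(m)+\epsilon\hat t(m)\bigr]+\frac\gamma p\bigl[L-\theta_OB\,\hat t(m)\bigr].
\end{gather*}
By \eqref{eq:resid}, $\hat A(m_j)=A_j$ for $j=1,2$.

The function $n$ has slope $\delta(s-\tau)>0$, and $n(1)=(\delta-\tau)(1-c)\ge0$. So it has a root $\bar m\le1$. Put $\rho=\tau/\delta\in[0,1]$. The identity $\delta[z(m)+\tau(a-m)]-\tau d(a)=n(m)$ gives $\hat t(\bar m)=(N-1)\rho$. By \eqref{eq:tm}, $\rho\ge\max\{\bar m,0\}$.

The line $\hat k$ is increasing, with $\hat k(0)\le0$ and $\hat k(1)\le k(1)$. Hence $\hat k(\bar m)\le\rho k(1)\le\rho(1-e+\epsilon)$. All rates lie in $[a_1,a_2]$, so $K\le\hat k(a)$ and $\hat C(m)\ge N(1-e)-(N-1)\hat k(m)$. Combining these bounds,
\[
\hat C(\bar m)+\epsilon\hat t(\bar m)\ge N(1-e)-(N-1)\rho(1-e)>0 .
\]
Also $L>\theta_OB(N-1)\rho$, so $\hat A(\bar m)>0$. Because $\hat A$ is affine,
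\[
(m_1-\bar m)A_2-(m_2-\bar m)A_1=(m_1-m_2)\hat A(\bar m)>0,
\]
which is \eqref{eq:order}.

\medskip
\emph{Step 2: there is exactly one symmetric candidate.}
By \eqref{eq:f}, a symmetric equilibrium rate $m$ must satisfy $f_\tau(m)\le0$ if $m<1$, and $f_\tau(m)\ge0$ if $m>0$.

On $[a^*,1]$, both $p$ and $r$ increase. So $T$ and $1/\nu$ increase, and $\ell-\tau$ is nonnegative and increasing. The term $pk'/Y=dk'/(\epsilon+\theta_OB/p)$ is strictly increasing. Hence $f_\tau$ is strictly decreasing on $[a^*,1]$.

We next show that $f_\tau>0$ on $[0,a^*)$ when $a^*>0$. With $v=d-\theta_Oz>0$, equations \eqref{eq:agg} and \eqref{eq:p} give $Y/p=[\epsilon+\theta_O(1-e-k)]/v$. Let
\[
\Phi=(s-\tau^*)\bigl[\epsilon+\theta_O(1-e-k)\bigr]-k'v .
\]
Then $\Phi'=-k''v-k'(\delta-\theta_O\tau^*)\le0$ and $\Phi(a^*)=vS(a^*)/p\ge0$. So $\Phi\ge0$ on $[0,a^*]$, which means $pk'/Y\le s-\tau^*$. Now write
\begin{equation}\label{eq:fsplit}
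f_\tau=\Bigl[s-\tau^*-\frac{pk'}{Y}\Bigr]+\frac{\tau^*-\ell}{\nu}+\Bigl(1-\frac1\nu\Bigr)(\tau^*-\tau).
\end{equation}
On $[0,a^*)$ all three terms are nonnegative, and the second is positive.

There is therefore exactly one candidate $m$, and $m\ge a^*$. In particular $\tau\le\ell(m)$, so $n(m)\ge0$. Firms are solvent at $m$. This is clear if $m=0$. Otherwise $f_\tau(m)\ge0$ gives $pk(m)\le pmk'(m)\le smY<z(m)Y$.

\medskip
\emph{Step 3: the candidate is an equilibrium.}
Fix the rivals at $m$, let $x$ be the firm's own rate, and drop the index $i$. By \eqref{eq:partials}, $t$ is nonincreasing in $x$ wherever $d>0$.

If $S(m)>0$, Lemma~\ref{lem:co} gives $m=a^*=1$. Any deviation then raises $p$ and weakly raises $t$. By \eqref{eq:resid} and \eqref{eq:pos} it lowers $W$, so it is unprofitable.

If $S(m)\le0$, then $k'(m)>0$ and $\partial p/\partial x\ge0$ at $x=m$. We apply Lemma~\ref{lem:tan} with $x_0=m$. Condition (a) holds. As $t$ is nonincreasing, (b) need only be checked at $x_+$.

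At $x_+$ the mean rate $a$ exceeds $m$, and $\tilde K=k(m)+k'(m)(a-m)$. Since $k'(m)z(m)\ge smk'(m)\ge sk(m)$, we have $\tilde K/z(a)\ge k(m)/z(m)$. The equation $\tilde\Delta=0$ gives
\[
\frac{\epsilon z(m)}{d(a)}=\frac{z(m)}{z(a)}\bigl[\tilde K-(1-e)\bigr]\ge k(m)-(1-e).
\]
Since $t\ge(N-1)z(m)/d(a)$ and $C=N(1-e)-(N-1)k(m)$, it follows that $C+\epsilon t\ge1-e>0$.

The first-order condition gives $(x-m)V'(m)\le0$ for all $x\in[0,1]$. By Lemma~\ref{lem:tan}, every solvent deviation is strictly worse than $m$. Insolvent deviations have $V\le0$ and are worse too.

\medskip
\emph{Step 4: comparisons.}
By \eqref{eq:fsplit},
\[
f_\tau(a^*)=S(a^*)/Y(a^*)+\bigl(1-1/\nu(a^*)\bigr)(\tau^*-\tau).
\]
At $\tau=\tau^*$ the conditions of Step~2 at $a^*$ are the first-order conditions for minimizing $p$. So $a(\tau^*)=a^*$. At $\tau=0$ and an interior $a^*$ we get $f_0(a^*)>0$, so $\aNE>a^*$. Together with $\aNE\ge a^*$, this proves Proposition~\ref{prop:main}(iii). Finally, $f_\tau$ is strictly decreasing in $\tau$, and $f_0$ is strictly increasing in $N$ because $p(a)$, $Y(a)$ and $T(a)$ do not involve $N$. The monotonicity claims follow from Step~2.
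\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:conv}}]
Here $\tau=0$.

\emph{Part (i).} With $\delta=0$ we have $G_i=A_iS_i/\Gamma$, and $A_i>0$ in equilibrium by \eqref{eq:pos}. If $a_1<a_2$, optimality requires $S_1\le0\le S_2$, contradicting $S_1>S_2$. At a symmetric equilibrium, Lemma~\ref{lem:co} forces the rate to be $\aCO$. Conversely, a deviation from $\aCO$ leaves $t_i$ unchanged and raises $p$. It is unprofitable by \eqref{eq:resid} and \eqref{eq:pos}.

\emph{Part (ii).} Let stars denote values at a coordinated optimum $a^*$. Consider a profile at which firm $i$ is solvent and has the highest rate, $x$. Since $\delta<0$, we have $d(a)\ge d(x)$.

We first check that $C_i+\epsilon t_i>0$. Put $b_j=\epsilon z(a_j)/d(a)-k(a_j)$. Then
\[
C_i+\epsilon t_i=N\Gamma-b_i=N(1-e)+\sum_{j\ne i}b_j .
\]
If $b_i\le0$, the middle expression is positive. If $b_i>0$, the concave map $y\mapsto\epsilon z(y)/d(a)-k(y)$ is positive at $0$ and at $x$. Every $b_j$ is then positive, and so is the last expression.

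We claim that if $x>a^*$, switching to $a^*$ strictly raises $V_i$. Let hats denote values after the switch. Note that $\hat t_i<t_i$.

\emph{Case $\hat p\le p$.} By \eqref{eq:resid}, $\hat W_i>L-C_i\hat p-t_iE(\hat p)\ge W_i>0$. So $\hat V_i>V_i$.

\emph{Case $\hat p>p$.} By \eqref{eq:F}, $F(a,K,\hat p)>0=F(\hat a,\hat K,\hat p)$. By minimality of $p^*$, $F(x,k(x),p^*)\le0=F(a^*,k(a^*),p^*)$. Using \eqref{eq:r} and $a-\hat a=(x-a^*)/N$, these two facts read
\[
\frac{\hat Y}{\hat p}\,\frac{h}{d(a)}>\frac{k(x)-k(a^*)}{x-a^*}\ge\frac{Y^*}{p^*}\,\frac{h}{d(x)} .
\]
Hence $\hat Y/\hat p>Y^*/p^*$, and so $(\hat W_i-\omega_F)/\hat p>\Pi^*/p^*$. Before the switch, $p\ge p^*$ and $F(x,k(x),p^*)\le0$ give
\[
\frac{W_i-\omega_F}{p}=\frac{z(x)}{d(a)}\frac{E(p)}{p}-k(x)\le r(x)\frac{E(p^*)}{p^*}-k(x)\le\frac{\Pi^*}{p^*}.
\]
With $\psi(\pi)=\omega_F\pi^{-\gamma}+(\Pi^*/p^*)\pi^{1-\gamma}$, we have shown that $V_i\le\psi(p)$ and $\hat V_i>\psi(\hat p)$.

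It remains to show that $\psi$ increases on $[p^*,\infty)$, for which $(1-\gamma)\Pi^*\ge\gamma\omega_F$ suffices. At zero automation, \eqref{eq:clear}, the borrowing constraint and \eqref{eq:B} give
\[
\Pi^*\ge B-(1-e)p(0)>B-p(0)=\theta_OB-(1-\theta_W)I_W>\frac{\omega_F+\omega_X}{\beta}.
\]
Since $(1-\gamma)/\gamma>\beta$, the claim follows.

Suppose next that $x=a^*$ is interior. Then $a\le a^*$, $p\ge p^*$, and $r'$ is increasing, so
\[
S_i/p=r'(a)E(p)/p-k'(a^*)\le S(a^*)/p^*=0 .
\]
As $A_i>0$ and $n(m_i)=\delta z(m_i)<0$, equation \eqref{eq:G} gives $G_i<0$. The firm gains from a small reduction. This and the claim prove the bounds for pure equilibria.

If firms are always solvent, the payoffs $\log V_i$ are continuous on a compact cube. Such a game has a mixed equilibrium \citep{glicksberg1952}. In any mixed equilibrium, let $x$ be the largest point in the union of the supports, and let it belong to firm $i$. By continuity, $x$ is a best response. The two arguments above apply to every realization of the rivals' rates, so they rule out $x>a^*$ and an interior $x=a^*$.
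\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:welfare}}]
Primes denote derivatives in the common rate on $(\aCO,\aNE)$.

\emph{Part (i).} Lemma~\ref{lem:co} gives $p'>0$, so profit and operating-owner utility fall. Step~2 gives $f_0>0$, so $pk'<sY$ and $\Gamma p'=-S<\ell Y$. Differentiating $dY=E(p)$ gives $dY'=\epsilon p'-\delta Y$. With $u=K-(1-e)$, it follows that
\begin{equation}\label{eq:Yprime}
\frac{Y'}{Y}<\frac\delta d\Bigl(\frac{\epsilon r}{\Gamma}-1\Bigr)=\frac{\delta u}{d\Gamma}.
\end{equation}
Now $K\le a(1-e+\epsilon)$ gives $u\le a\epsilon$, and $z\ge a(1-c)$. So $(1-c)u\le\epsilon z$. Since $1-c=d+\delta(1-a)$ and $d\Gamma=\epsilon z-du$, this says $\delta(1-a)u\le d\Gamma$. Hence $Y'/Y<1/(1-a)$, that is, $H'<0$.

\emph{Part (ii).} Let owners transfer $g$ to workers at date~0, so that $I_W=wH+ep+g$. Within the regime $B$ is unchanged, and market clearing becomes
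\[
dY=E(p)+\theta_Wg,\qquad \Gamma p=B(1-\theta_Or)+g(1-\theta_Wr).
\]
Owners' total wealth is always $(1+\beta)B$, and each owner's utility is increasing in wealth divided by $p^\gamma$. So all owners can be made strictly better off than at Nash, by transfers among themselves, if and only if $p<p^{NE}$. Worker utility is $U=\log I_W-(1-\theta_W)\log p-\chi H$ up to a constant, and
\begin{equation}\label{eq:dU}
I_W\,\mathrm dU=(w-\chi I_W)\,\mathrm dH+\Bigl[e-\frac{(1-\theta_W)I_W}{p}\Bigr]\mathrm dp+\mathrm dg .
\end{equation}

Take $a$ slightly below $\aNE$ and choose $g>0$ to restore $p=p^{NE}$. As $a\to\aNE$ we have $g\to0$, so the strict inequalities of Assumption~\ref{as} persist. Since $d(a)<d(\aNE)$, output and employment exceed their Nash values. Workers face the same price, receive a transfer, and work more hours that they want to work. They are strictly better off. Reducing $g$ slightly preserves this and makes $p<p^{NE}$.

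If the rate stays at $\aNE$, owners can all gain only if $g<0$. The regime's inequalities are affine in $g$, so they hold on an interval. On that interval $\partial H/\partial g\ge0$ and $0<\partial p/\partial g<1/\Gamma$. By \eqref{eq:clear}, the bracket in \eqref{eq:dU} exceeds $e-(1-K)>-\Gamma$. So $U$ is strictly increasing in $g$, and workers lose when $g<0$.

\emph{Part (iii).} Now $u\le0$, so \eqref{eq:Yprime} gives $Y'<0$. Hence $\epsilon p'<\delta Y<-\delta H'$. Since $I_W\ge ep$, the bracket in \eqref{eq:dU} is at most $\epsilon$. Therefore
\[
I_WU'<(w-\delta-\chi I_W)H'<0,
\]
where the last step uses $\chi I_W<\chi\omega_W/\beta\le w-\delta$. Transferring $\Pi^{CO}-\Pi^{NE}$ from operating to outside owners leaves each owner with Nash wealth at a lower price.

\emph{Part (iv).} Fix preferences other than $\chi$ and endowments with $ep_1<\omega_W$, and take $\bar Y>\Omega/\beta$. For small $\lambda>0$ put
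\[
w=\lambda w^\circ,\qquad c=\lambda c^\circ,\qquad k(x)=\lambda\kappa x^2/2,\qquad \chi=(1-\lambda)w/\max I_W,
\]
where $\theta_Ww^\circ>c^\circ>0$ and the maximum is over profiles. Assumption~\ref{as} holds by \eqref{eq:bind}, the bound on $Y$ that follows it, and the choice of $\chi$.

Uniformly over profiles, $r=1+O(\lambda)$, and $p$, $Y$ and $\Gamma$ are within $O(\lambda)$ of positive constants $p^\circ$, $Y^\circ$ and $\Gamma^\circ$ that do not depend on $\kappa$. Likewise $I_W=ep^\circ+O(\lambda)$ and $\nu\to\nu^\circ>1$. Choose $\kappa>(w^\circ-c^\circ)Y^\circ/p^\circ$. By Proposition~\ref{prop:main},
\[
\aCO\to a^\circ\coloneqq\frac{(1-\theta_W)w^\circ Y^\circ}{\kappa p^\circ},\qquad
\aNE\to a^\circ+\Bigl(1-\frac1{\nu^\circ}\Bigr)\frac{(\theta_Ww^\circ-c^\circ)Y^\circ}{\kappa p^\circ}<1 .
\]
In \eqref{eq:dU}, $w-\chi I_W=O(\lambda^2)$, $H'$ is bounded, and the bracket is $\epsilon+O(\lambda)$. Using $\Gamma p'=-S$,
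\[
I_WU'=\lambda\,\epsilon\kappa p^\circ(a-a^\circ)/\Gamma^\circ+O(\lambda^2).
\]
Integrating $U'$ from $\aCO$ to $\aNE$ gives $U^{NE}>U^{CO}$ for small $\lambda$. Since $k(1)\le1-e$ for small $\lambda$, part~(iii) shows that its second condition fails.
\end{proof}

\subsection*{Extensions}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:het}}]
By \eqref{eq:agg}, $W_i=L_i-C_ip-Z_iY$, where
\[
L_i=\omega_F+\frac B{\sigma_i},\qquad C_i=\frac{1-e-\sum_{j\ne i}\sigma_jk_j(a_j)}{\sigma_i}>0,\qquad Z_i=\frac{\sum_{j\ne i}\sigma_jz_j(a_j)}{\sigma_i}>0 .
\]
Put $t_i=Z_i/d$, so that $Z_iY=t_iE(p)$, and write $\partial_i$ for $\partial/\partial a_i$. With $A_i$ defined as before,
\begin{equation}\label{eq:hetfoc}
p^\gamma\partial_iV_i=-A_i\,\partial_ip+\sigma_i\delta_it_iY=-\Bigl(C_i+\frac{\gamma W_i}{p}\Bigr)\partial_ip-Z_i\,\partial_iY .
\end{equation}

\emph{Part (i).} At an interior best response both expressions in \eqref{eq:hetfoc} vanish. So $\partial_ip$ has the sign of $\delta_i$, and $\partial_iY$ has the sign of $-\delta_i$. The claim follows from
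\[
p^\gamma\partial_iV_j=z_j\,\partial_iY-\bigl(k_j+\gamma W_j/p\bigr)\partial_ip .
\]

\emph{Part (ii).} Let $x_0<1$ be a best response of firm $i$. It is solvent and $\partial_iV_i\le0$, so \eqref{eq:hetfoc} gives $\partial_ip>0$. Since $\Gamma\partial_ip=\sigma_i[pk_i'-(s_i-\delta_ir)Y]$ and $\delta_ir<s_i$, we have $k_i'(x_0)>0$. Lemma~\ref{lem:tan} applies, with (b) following from $C_i,Z_i>0$. It shows that every $x>x_0$ is strictly worse.

Best responses are therefore unique, and hence continuous. Brouwer's theorem gives a pure equilibrium. If the interior firms all reduce their rates, each firm's own change has no first-order effect on its payoff. By part~(i), every other firm's change has a strictly positive one.

\emph{Part (iii).} Now $\delta_i>0$, and $v$ has slope $\sigma_i(\delta_i-\theta_Os_i)\ge0$ in $a_i$. Lemma~\ref{lem:tan} applies at every $x_0\in(0,1]$, against any rivals. So $\log V_i$ is strictly concave in $a_i$. Its expectation is too, and best responses to mixed profiles are unique.
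\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:phi}}]
Put $P=p^{1-\phi}$. Market clearing becomes $dY=E(p)+\phi PK$ and $\Pi=zY-PK=B-(1-e)p$. Eliminating $Y$, the price is a root of
\[
F_\phi(\pi)=rE(\pi)+(1-e)\pi-B-(1-\phi r)\pi^{1-\phi}K .
\]
This function is convex, negative near zero, and tends to infinity. So it has a unique root, has positive slope there, and has the sign of $\pi-p$. At a common rate, operating-owner utility is again strictly decreasing in $p$.

Let $D=sY-Pk'$. Differentiating $F_\phi=0$ in the common rate gives
\[
F_\phi'(p)\,p'=(\delta-\phi s)rY-(1-\phi r)D .
\]
Firm $i$'s wealth is $\omega_F+\Pi+[z(a_i)-z(a)]Y-P[k(a_i)-K]$. Its first-order condition at an interior symmetric equilibrium $m$ is therefore
\[
(N-1)D=(1-e+\gamma W_i/p)\,p' .
\]
So $D$ is a positive multiple of $p'$, and $p'(m)$ has the sign of $\delta-\phi s$. This proves the first claim.

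Suppose $\delta>\phi s$, so that $\phi<1$, and fix $\pi=p(m)$. At a common rate $a$,
\[
\frac{F_\phi(\pi)}{1-\phi r(a)}=\frac{z(a)}{d(a)-\phi z(a)}\Bigl[E(\pi)+\phi\bigl((1-e)\pi-B\bigr)\Bigr]+(1-e)\pi-B-\pi^{1-\phi}k(a).
\]
The large bracket equals $(d(m)-\phi z(m))Y(m)>0$. The fraction before it has derivative $h/(d-\phi z)^2$, which is decreasing. So the right side is concave in $a$. It vanishes at $m$ with negative slope because $p'(m)>0$, and it is therefore negative for all $a>m$. Thus $p(a)>p(m)$ for $a>m$, and every minimizer of $p$ lies strictly below $m$.
\end{proof}

\end{document}
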